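# Local heights and quadratic Chabauty for modular curves of arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adžaga, Derickx and Keller showed that, for squarefree $N>714$, the curve $X_0(N)^*$ carries a $p$-adic height with no contributions from the primes of bad reduction. We prove this for every pointed modular curve over $\mathbb Q$ of sufficiently large genus $g$. These heights form a subspace of codimension $O(g^{1/2+\varepsilon})$, and the exponent $1/2$ is best possible. The proof shows that a supersingular $\mathbb Q_\ell$-point forces a symmetry of the level structure, and counts such symmetries. As an application, quadratic Chabauty with such a height applies to $X_0(N)^*$ for all large squarefree $N$, with no hypothesis on the Mordell–Weil rank.

## 1. Introduction

Let $X/\mathbb Q$ be a smooth projective curve of genus $g\ge2$ with Jacobian $J$, let $b\in X(\mathbb Q)$, and let $p$ be a prime of good reduction. Quadratic Chabauty attaches a height $h=h_p+\sum_{\ell\ne p}h_\ell$ to each trace zero class $Z\in\mathrm{NS}(J)\otimes\mathbb Q$. The words "non-trivial" and "linearly independent" always refer to $Z$.

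Following Adžaga, Derickx and Keller [ADK], the height is *supported at $p$* if $h_\ell$ vanishes on $X(\mathbb Q_\ell)$ for every $\ell\neq p$. For squarefree $N$, they prove that $X_0(N)^*$ has a non-trivial such height when $N>714$, and that it has at least $g-O(\sqrt N\log N)$ independent ones. We remove both the condition on the level and the restriction to star quotients.

**Definition 1.1.** A *modular curve* is a geometrically connected curve $X_K/\mathbb Q$ attached to a compact open subgroup $K\subset \mathrm{PGL}_2(\mathbb A_f)$.

This includes $X_0(N)$ and all its Atkin–Lehner quotients, the Cartan curves of any level, and curves of mixed type.

**Theorem 1.2.** *There is an absolute constant $g_0$ with the following property. Let $X$ be a modular curve of genus at least $g_0$, let $b\in X(\mathbb Q)$, and let $p$ be a prime of good reduction. Then $X$ has a non-trivial $p$-adic height supported at $p$. The same holds for the curves attached to open subgroups of $\mathrm{GL}_2(\hat{\mathbb Z})$ with surjective determinant.*

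In fact, only few conditions have to be imposed. Write $\rho(X)$ for the rank of $\mathrm{NS}(J)$ over $\mathbb Q$.

**Theorem 1.3.** *Let $X$ be a modular curve of genus $g\ge2$, with $b$ and $p$ as above. Then $\rho(X)\ge g$, and the number of linearly independent heights supported at $p$ is at least*
$$\rho(X)-O_\varepsilon(g^{1/2+\varepsilon}).$$

For star quotients we are more explicit. Their basepoint is always the cusp $\infty$.

**Theorem 1.4.** *Let $N=MQ^2$ with $M$ squarefree, let $p\nmid N$, and suppose that $X_0(N)^*$ has genus $g\geq 2$.*

1. *If $M>714$ or $Q\nmid 55440$, then $X_0(N)^*$ has a non-trivial height supported at $p$.*
2. *It has at least $g-O(\sqrt N\log N)$ linearly independent heights supported at $p$.*

In one family we determine the dimension exactly.

**Proposition 1.5.** *Let $q>71$ be a prime with $q\equiv3\pmod 8$. The heights on $X_0(2q)^*$ supported at $p$ form a space of dimension exactly*
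$$g-1-\frac{h(-q)-1}{2}.$$

Here $\rho=g\sim q/16$, and the class number satisfies $h(-q)\gg_\varepsilon q^{1/2-\varepsilon}$ by Siegel's theorem. So the exponent $1/2$ in Theorem 1.3 cannot be lowered.

The application to rational points in [ADK] assumes $\operatorname{rk}J(\mathbb Q)=g$. For large levels this assumption can be dropped.

**Theorem 1.6.** *Let $0<\varepsilon<1/2$, let $N$ be squarefree and large in terms of $\varepsilon$, and let $p\nmid N$. Let $A\subseteq J_0(N)^*$ be the abelian subvariety belonging to the newforms of analytic rank one. Then at least $N^{1-\varepsilon}$ linearly independent heights supported at $p$ come from endomorphisms $Z$ with image in $A$. For each such $Z\ne0$, and for a suitable Hodge splitting and bilinear form $B$, the set*
$$\{z\in X_0(N)^*(\mathbb Q_p): h_p(z)=B(\log(z-b),\log D_Z(b,z))\}$$
*is finite and contains $X_0(N)^*(\mathbb Q)$.*

The divisor $D_Z(b,z)$ is recalled in §2.2.

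### 1.1. Structure of the proof of Theorem 1.3

The function $h_\ell$ is linear in $Z$, vanishes at $b$, and factors through the reduction map $\mathrm{red}$ to the dual graph of the stable model at $\ell$. Put $R_\ell=\#\,\mathrm{red}(X(\mathbb Q_\ell))$. As in [ADK, §1.1], the heights supported at $p$ therefore form a space of dimension at least
$$\rho(X)-1-\sum_\ell(R_\ell-1).\tag{1.1}$$
The main work is the following bound.

**Theorem 1.7.** *A modular curve of genus $g\ge2$ with a rational point satisfies $\sum_\ell(R_\ell-1)\ll_\varepsilon g^{1/2+\varepsilon}$.*

The graph itself can have size comparable to $g$, so the proof must use rationality over $\mathbb Q_\ell$. We show that the prime-to-$\ell$ level structure of a supersingular $\mathbb Q_\ell$-point is fixed by an involution coming from the quaternion algebra. This saves a square root away from $\ell$. A second square root is saved at $\ell$, because the $\mathbb Q_\ell$-points lie in few discs of the deformation space over which the level structure is constant.

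### 1.2. Overview of the paper

Section 2 contains background, and Section 3 treats the points that are not supersingular. Section 4 produces the involutions. The two square root savings are proved in Sections 5 and 6. Section 7 deduces Theorems 1.2–1.4 and 1.7. Sections 8 and 9 prove Theorem 1.6 and Proposition 1.5.

### 1.3. Future work

We do not compute $g_0$, since the small primes are handled by a compactness argument. The threshold in Theorem 1.6 is not computed either. We also do not decide the finitely many non-squarefree levels left out by Theorem 1.4(1).

### 1.4. Relation to other work

The closest work is [ADK]. From it we take the count (1.1) and the idea of counting supersingular Atkin–Lehner fixed points by class numbers. Its proofs rest on the stable model at primes exactly dividing the level, which was also studied by Beneish and Wen [BW].

A correspondence was chosen to remove the local height on $X_{\rm ns}^+(17)$ in [BDMTV]. For non-split Cartan curves of prime level, Balakrishnan, Müller and Vonk [BMV] compute the local heights from the models of Edixhoven and Parent [EP]. Weinstein [We] describes semistable models in deep level at odd primes; we do not use them. General power-saving bounds of the kind in Lemma 5.1 are due to Finis and Lapid [FL], but we need the sharp exponent.

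Quadratic Chabauty for rank one quotients is due to Dogra and Le Fourn [DLF], who treat $X_0(N)^+$ and $X^+_{\rm ns}(N)$ for prime $N$. Section 8 follows their strategy, and the possibility of combining it with heights supported at $p$ is pointed out in [ADK]. The moment method used in that section is standard; see [KoM].

## 2. Background

Implied constants depend at most on $\varepsilon$, whose value may change from line to line. The valuation $v$ on $\mathbb C_\ell$ has $v(\ell)=1$. Analytic spaces are Berkovich spaces over $\mathbb C_\ell$.

### 2.1. Modular curves

Put $G=\mathrm{PGL}_2$ and $X=X_K$. The non-cuspidal geometric points of $X$ are the isogeny classes of pairs $(E,\alpha K)$. Here $\alpha$ is an isomorphism from $\mathbb A_f^2$ to the adelic Tate module of $E$, taken up to scalars.

Each projection $K_q\subset G(\mathbb Q_q)$ stabilises a vertex or an edge of the Bruhat–Tits tree. Let $D$ be the product of the primes at which it stabilises an edge. Let $K_q^*$ be the stabiliser of such an edge if $q\mid D$, and of the vertex otherwise. After conjugation, $K^*=\prod K_q^*$ defines $X_0(D)^*$.

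Every non-cuspidal point of $X$ is then represented by a triple $(E,C,\alpha)$ with $(E,C)\in X_0(D)$ and $\alpha$ *adapted*. This means that $\alpha$ carries the chosen vertices and edges to those defined by $(E,C)$. For $X_0(N)^*$, the group $K$ is the product of the stabilisers of paths of length $v_q(N)$.

Put $\mu=D\,[K^*:K]$ and $\Gamma'=K\cap\mathrm{PSL}_2(\mathbb Z)$, and let $n$ be the level of $\Gamma'$. Then $q\mid n$ if and only if $K$ does not contain the image of $\mathrm{SL}_2(\mathbb Z_q)$. In particular $D\mid n$. Let $\Gamma_0(D)^*$ be the extension of $\Gamma_0(D)$ by the Atkin–Lehner group $W_D$. Geometric connectedness gives
$$K^*=\Gamma_0(D)^*K.\tag{2.1}$$

**Lemma 2.1.** *If $g\ge2$, then $\rho(X)\ge g$, $\ \mu\ll g^{1+\varepsilon}$, and $n\le[\mathrm{PSL}_2(\mathbb Z):\Gamma']\ll\mu^{1+\varepsilon}$.*

*Proof.* The Jacobian is isogenous to a product of varieties $A_f$ with trivial character. Their Hecke fields are totally real, so $A_f$ has Picard number $\dim A_f$. This gives the first claim.

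The hyperbolic area of $X$ is $\frac\pi3\,2^{-\omega(D)}[K^*:K]\prod_{q\mid D}(q+1)$. By Zograf's inequality [Zo] and Selberg's bound $\lambda_1\ge3/16$, the area of a congruence quotient is $O(g+1)$. Since $2^{\omega(D)}\ll D^\varepsilon$, the second claim follows.

The index of $\Gamma'$ is at most $[K^*:K]\prod_{q\mid D}(q+1)$. The level of a congruence subgroup of $\mathrm{PSL}_2(\mathbb Z)$ is at most its index [St]. ∎

### 2.2. Reduction and local heights

We view $Z$ both as a symmetric endomorphism of $J$ and as a divisor on $X\times X$. Let $D_Z(b,z)$ be its restriction to the diagonal minus its restrictions to $\{b\}\times X$ and $X\times\{z\}$. The local height at $z$ is the local Coleman–Gross pairing of $z-b$ with $D_Z(b,z)$.

The dual graph $\mathcal G_\ell$ of the stable model is the minimal skeleton of $X^{\rm an}$, and $\mathrm{red}\colon X^{\rm an}\to\mathcal G_\ell$ is the retraction.

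**Theorem 2.2** ([BeD], [BDMTV, Theorem 3.2]; see [ADK, §2.4]). *For $\ell\ne p$, the function $h_\ell$ is a non-zero constant times $j_Z\circ\mathrm{red}$. Here $j_Z$ vanishes at $\mathrm{red}(b)$, and its Laplacian is a measure of total mass zero that is linear in $Z$. The part of this measure on the open edges depends linearly on the action of $Z$ on $H_1(\mathcal G_\ell,\mathbb Q)$. The values of $j_Z\circ \mathrm{red}$ on $X(\mathbb Q_\ell)$ are rational.*

**Lemma 2.3.** *Let $\mathcal U$ be an open disc, or the union of one point and a family of open discs having that point in their closure. Then $\mathrm{red}\circ f$ is constant for every morphism $f\colon\mathcal U\to X^{\rm an}$.*

The second case covers closed discs, circles, and tubes of smooth connected open subsets of a special fibre.

*Proof.* By continuity we may assume that $\mathcal U$ is an open disc and $f$ is non-constant. It suffices to show that the closed set $f^{-1}(\mathcal G_\ell)$ is empty. If not, it has a minimal point $y$ for the tree order of the disc.

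The point $f(y)$ has genus zero because $y$ does. So $\mathcal G_\ell$ has at least two branches at $f(y)$. Since $f$ is finite and flat near $y$, both lift to branches at $y$. Only one branch at $y$ points upwards, so $f^{-1}(\mathcal G_\ell)$ contains points below $y$. This is a contradiction. ∎

**Lemma 2.4.** *Let $f\colon X\to Y$ be a non-constant morphism of pointed curves of genus at least two. If $Y$ has a non-trivial height supported at $p$, then so does $X$.*

*Proof.* The class $Z'=(f\times f)^*Z$ is non-zero of trace zero, and $D_{Z'}(b,z)=f^*D_Z(f(b),f(z))$. The projection formula gives $h_{Z',\ell}=h_{Z,\ell}\circ f$. ∎

### 2.3. Deformations of supersingular points

Let $y=(\bar E,\bar C)$ be a supersingular point of $X_0(D)$ in characteristic $\ell$. We use its model over $\mathbb F_{\ell^2}$ with Frobenius $-\ell$. Put $W=W(\mathbb F_{\ell^2})$. By [DR, KM], the deformation ring of $y$ is
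$$W[[u]]\quad\text{if }\ell\nmid D,\qquad W[[u,u']]/(uu'-\ell)\quad\text{if }\ell\mid D.$$
Its generic fibre $\mathcal M$ is an open disc or an open annulus.

If $\ell\mid D$, we take $u$ and $u'$ to be the derivatives of the universal $\ell$-isogeny $\phi\colon E\to E'$ and of its dual $\phi'$. Their kernels are Oort–Tate groups, whose non-zero points have valuation $v(u)/(\ell-1)$ and $v(u')/(\ell-1)$.

A *disc of depth $s$* is a closed disc $\{v(u-u_0)\ge s\}\subset\mathcal M$.

**Lemma 2.5.** *Let $\mathcal D$ be a disc of depth $s$ around $u_0$, and let $m\ge1$.*

1. *If $s\ge m+3$, then $E[\ell^m]$ is constant on $\mathcal D$.*
2. *The same holds if $\ell\nmid D$, $v(u_0)\ge1$ and $s\ge m$.*
3. *If $\ell\mid D$, $v(u_0)=\frac12$ and $s>m/2$, then both alternating composites of $m$ of the isogenies $\phi,\phi'$ have constant kernel on $\mathcal D$.*

*Proof.* Let $\phi_1,\dots,\phi_m$ be the isogenies of formal groups in question. In (1) and (2) they all equal $[\ell]$. In the three cases put
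$$(a,\lambda,c)=(1,1,0),\qquad \left(1,\tfrac1{\ell^2-1},\tfrac2{\ell^2-1}\right),\qquad\left(\tfrac12,\tfrac1{2\ell-2},\tfrac1{2\ell-2}\right).$$
On $\mathcal D$, each $\phi_j$ has derivative of valuation $a$, and non-zero torsion points have valuation at most $\lambda$. By the Newton polygon, a point of valuation $w>a+\lambda$ has a preimage of valuation $w-a$.

The coefficients of $\phi_j$ vary on $\mathcal D$ by elements of valuation at least $s'$, where $s'=s-1$ in (1) and $s'=s$ otherwise. In every case $s'+c-ma>\lambda$.

Take points $P_j$ above $u_0$ with $P_0=0$ and $\phi_j(P_j)=P_{j-1}$, and fix $u\in\mathcal D$. We construct a similar chain $Q_j$ above $u$ with
$$v(Q_j-P_j)\ge s'+c-ja.$$
For $j=1$ we have $v(\phi_{1,u}(P_1))\ge s'+c$. In (2) this uses that the linear term of $[\ell]$ does not depend on $u$. For $j\ge2$, induction and $c\le a$ give $v(\phi_{j,u}(P_j)-Q_{j-1})\ge s'+c-(j-1)a$. These errors have valuation greater than $a+\lambda$, so we can correct $P_j$ in the formal group to obtain $Q_j$.

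The point $Q_m$ is the only torsion point above $u$ with $v(Q_m-P_m)>\lambda$, and it satisfies this inequality with a uniform margin. The inequality therefore defines an open and closed subspace of degree one in the kernel. This is a section through $P_m$. ∎

## 3. Points of ordinary or multiplicative reduction

**Proposition 3.1.** *If $\ell\nmid n$, then $\mathrm{red}$ is constant. If $\ell\mid n$, it takes $O(\mu^{1/2+\varepsilon})$ values on the points that are not supersingular.*

*Proof.* Let $\ell^k\parallel n$. Choose a multiple $n'$ of $n$ with the same $\ell$-part and with prime-to-$\ell$ part at least $3$. Over $\mathbb C_\ell$ there is a $\Gamma'$-invariant surjection $X(n')\to X$. If $k=0$, then $X(n')$ has good reduction and Lemma 2.3 applies.

Otherwise, the Katz–Mazur model of $X(n')$ is smooth away from the supersingular points. The components of its special fibre are indexed equivariantly by $\mathbb P^1(\mathbb Z/\ell^k)$ [KM, Chapters 10 and 13]. Write this set as $S/P$, where $S=\mathrm{SL}_2(\mathbb Z/\ell^k)$ and $P$ is the Borel subgroup. By Lemma 2.3, the number of values is at most $\#(\Gamma'\backslash S/P)$.

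Cauchy–Schwarz for permutation characters gives
$$\#(\Gamma'\backslash S/P)^2\le\#(\Gamma'\backslash S/\Gamma')\cdot\#(P\backslash S/P)\le[\mathrm{PSL}_2(\mathbb Z):\Gamma']\cdot4(k+1).$$
For the last factor, a $P$-orbit on the projective line is determined by the valuation of the second coordinate and a square class of units. Now use Lemma 2.1. ∎

## 4. The relation between local points and involutions

In Sections 4–6 we fix $\ell\mid n$. A superscript $(\ell)$ denotes projection away from $\ell$. Put
$$H=K\cap G(\mathbb Q_\ell),\qquad i_\ell=[K_\ell^*:H],\qquad K'=K^{(\ell)}\times K^*_\ell,\qquad X'=X_{K'},\qquad D'=D/\gcd(D,\ell).$$
The map $X\to X'$ has degree $i_\ell$.

Let $y$ run through representatives of the $W_D$-orbits of supersingular points of $X_0(D)$. The ring $\mathrm{End}(y)$ is an Eichler order of level $D'$ in $B_{\ell,\infty}$. Let $\Phi_y$ be its normaliser modulo $\mathbb Q^\times$. This is a finite subgroup of $\mathrm{SL}_3(\mathbb Z)$. So it is $S_4$ or has order at most $12$, and its elements have order at most $6$.

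The *type* of $\gamma\in\Phi_y$ is the parity of $v(\mathrm{nrd}\,\gamma)$. An element of order greater than $2$ has $\mathrm{trd}(\gamma)^2/\mathrm{nrd}(\gamma)\in\{1,2,3\}$. Hence, for $\ell\ge5$, every element of type $1$ is an involution.

**Definition 4.1.** A *sheet* is a pair $(y,\alpha^{(\ell)}K^{(\ell)})$, where $\alpha^{(\ell)}$ is an adapted prime-to-$\ell$ level structure on $y$. It is *special of type $\delta\in\{0,1\}$* if it is fixed by an involution of type $\delta$ in $\Phi_y$.

A sheet defines a morphism $\pi\colon\mathcal M\to X'^{\rm an}$. Let $\mathcal M_H\to\mathcal M$ be the finite étale cover of adapted level structures at $\ell$ modulo $H$. A choice of $\alpha^{(\ell)}$ lifts $\pi$ to a map $\mathcal M_H\to X^{\rm an}$, which is bijective on the fibres over non-CM points.

Since $\mathrm{red}$ is locally constant on $X(\mathbb Q_\ell)$, it suffices to consider non-CM points. Let $x=(E,C,\alpha)$ be a supersingular non-CM point of $X(\mathbb Q_\ell)$. It comes from a sheet and a point $z\in\mathcal M$.

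For $\sigma\in\mathrm{Gal}(\bar{\mathbb Q}_\ell/\mathbb Q_\ell)$, rationality gives an Atkin–Lehner isogeny $\psi_\sigma\colon{}^\sigma(E,C)\to(E,C)$ of some degree $d_\sigma\mid D$, unique up to sign. It also gives a continuous homomorphism
$$\kappa(\sigma)=\alpha^{-1}\circ\psi_\sigma\circ\sigma\circ\alpha\in K.$$

Suppose that $\sigma$ lies in the Weil group and has degree $j\ge0$. Such elements are dense. Put
$$r(\sigma)=\bar\psi_\sigma\circ\mathrm{Frob}_\ell^{\,j}\in\mathrm{End}(\bar E).$$
This endomorphism has degree $d_\sigma\ell^j$, and it acts on the prime-to-$\ell$ Tate module as $\kappa^{(\ell)}(\sigma)$. So $r$ extends to a continuous homomorphism from the Galois group to $\Phi_y$, and its image fixes the sheet.

**Definition 4.2.** A *packet* is the set of points $x$ with a given sheet and a given $r$. We write $\mathcal P\subset\mathcal M$ for the set of corresponding points $z$.

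There are $O(1)$ packets on each sheet. Indeed, for $\ell\ge5$ the map $r$ factors through the tame quotient, which has two generators. The fields $\mathbb Q_2$ and $\mathbb Q_3$ have finitely many extensions of bounded degree.

For $\sigma$ as above, define a semilinear automorphism $f_\sigma$ of $\mathcal M$ as follows. Conjugate a deformation by $\sigma$, apply $w_{d_\sigma}$, and identify the special fibre with $y$ by means of $\bar\psi_\sigma$. This map depends only on $\sigma$ and $r(\sigma)$, and it fixes $\mathcal P$ pointwise. Since $r(\sigma)$ fixes the sheet, we have $\pi\circ f_\sigma=\sigma\circ\pi$.

Let $I$ be the inertia group, put $I_0=I\cap\ker r$, and put $e=[I:I_0]\le24$.

**Lemma 4.3.**

1. *The points of $\mathcal P$ are defined over one Galois extension $L/\mathbb Q_\ell$ of degree at most $48$ and ramification index $e$.*
2. *We have $\kappa(I_0)\subseteq H$, and $\kappa|_{I_0}$ is the projective action on the $\ell$-adic Tate module of the deformation $E/L$.*
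3. *The image of $r$ has even order. In particular, the sheet is special.*

*Proof.* Let $L$ be the compositum of $\mathbb Q_{\ell^2}$ and the field cut out by $r$. If $\sigma$ fixes $L$, then $d_\sigma=1$ and $\bar\psi_\sigma=\pm1$, so $f_\sigma$ acts on the coordinates by $\sigma$. This proves (1). It also proves (2), as $\kappa^{(\ell)}$ is trivial on $I_0$.

Suppose the image of $r$ has odd order. Then all its elements have type $0$, so $\ell\mid d_\sigma$ for $\sigma$ of degree one. Thus $f_\sigma$ exchanges the two ends of the annulus, and $v(u)=\frac12$ on $\mathcal P$. This contradicts (1), because $e$ is odd. ∎

The $\mathbb Q_\ell$-points of $X$ above $\pi(z)$ correspond to the *fixed cosets*. These are the $kH\in K_\ell^*/H$ such that
$$k^{-1}\kappa(\sigma)k\kappa(\sigma)^{-1}\in H\quad\text{for all }\sigma.$$
Replacing $\alpha$ by $\alpha k$ moves a given fixed coset to the trivial one.

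**Lemma 4.4.** *Let $\mathcal D$ be a disc around $z\in\mathcal P$ over which $\mathcal M_H$ splits. The number of sections that take some point of $\mathcal P\cap\mathcal D$ into $X(\mathbb Q_\ell)$ is at most the number of fixed cosets at $z$. The same holds with $K$ replaced by any group between $K$ and $K'$.*

*Proof.* Each $f_\sigma$ fixes $z$, and hence preserves $\mathcal D$. A section gives a lift $\xi\colon\mathcal D\to X^{\rm an}$ of $\pi$, and $\sigma\xi f_\sigma^{-1}$ is another lift. The map $X\to X'$ is étale above non-CM points of $\pi(\mathcal D)$. So if the two lifts agree at one point of $\mathcal P$, they agree everywhere. In that case $\xi(z)$ is rational. ∎

## 5. Counting special sheets

**Lemma 5.1.** *Let $d$ be a squarefree divisor of $M$. Let $R=\prod_{q\mid M}R_q$, where $R_q\subset M_2(\mathbb Q_q)$ is an Eichler order of level $\gcd(d,q)$. Let $\gamma\in R$ have trace zero and determinant $d$ times a unit, and let $\theta$ be conjugation by $\gamma$. Let $S$ be the group of elements of determinant one in $R/MR$, and let $S_1$ be a $\theta$-stable subgroup. Then $\theta$ has $O(M^\varepsilon[S:S_1]^{1/2})$ fixed points on $S/S_1$.*

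*Proof.* The ideal $\gamma R$ is two-sided, and $\gamma^{-1}R$ is the dual of $R$ for the trace form. Let $\Lambda$ be the trace zero part of $\gamma R$. Then $\langle h,x\rangle=\operatorname{tr}(hx)/\det\gamma$ is a perfect pairing between $R$ modulo scalars and $\Lambda$.

Let $\Sigma\subset\Lambda/M\Lambda$ be the set of $S$-conjugates of $\gamma$ that lie in $S_1\gamma$. A coset $sS_1$ is fixed exactly when $s^{-1}\gamma s\in\Sigma$. So the number of fixed points is
$$|\Sigma|\,|S^\theta|/|S_1|.\tag{5.1}$$

*The centraliser.* We have $s+\theta(s)=\operatorname{tr}(s)+\operatorname{tr}(s\gamma^{-1})\gamma$. So each $s\in S^\theta$ satisfies $2s=a+a'\gamma$ for scalars with $a^2+a'^2\det\gamma\equiv4\pmod M$. This conic is smooth at odd primes, and at $2$ its gradient has bounded valuation. Hensel's lemma gives $|S^\theta|\ll M^{1+\varepsilon}$.

*The set $\Sigma$.* If $x,x'\in\Sigma$, then $x'=hx$ for some $h\in S_1$, and $\langle h,x\rangle=\langle1,x'\rangle=0$. Hence
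$$|\Sigma|^2\le\#\{(h,x)\in S_1\times\Sigma:\langle h,x\rangle=0\}.$$
Sort the elements $h$ by the largest divisor $k$ of $M$ modulo which $h$ is scalar. Let $N_k$ be the order of the image of $S_1$ modulo $k$. There are $O(M^\varepsilon)$ square roots of $1$ modulo $k$. So there are $O(M^\varepsilon|S_1|/N_k)$ elements $h$ with a given $k$.

Fix such an $h$. The set $\Sigma\subset S_1\gamma$ has at most $N_k$ classes modulo $k$. Its elements satisfy $\det x/\det\gamma=1$, so it maps to $\mathbb P(\Lambda/M\Lambda)=\mathbb P^2(\mathbb Z/M)$ with fibres of size $O(M^\varepsilon)$. The condition $\langle h,x\rangle=0$ puts $x$ on a line modulo $M/k$.

We count the points of $\mathbb P^2(\mathbb Z/M)$ that lie on this line and have a given class modulo $k$. For $M=q^i$ and $k=q^j$, their number is

- $q^i(1+1/q)$ if $j=0$;
- at most $q^{i-2j}q^{2j}=q^i$ if $0<2j\le i$;
- at most $q^{2(i-j)}<q^i$ if $2j>i$.

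So there are $O(M^{1+\varepsilon}N_k)$ choices for $x$. Summing over $h$ and $k$ gives $|\Sigma|^2\ll M^{1+\varepsilon}|S_1|$.

Thus (5.1) is $O(M^{3/2+\varepsilon}|S_1|^{-1/2})$. The lemma follows because $|S|\gg M^{3-\varepsilon}$. ∎

**Proposition 5.2.** *The number of special sheets of type $\delta$ is $O\big(\mu^\varepsilon(\ell^\delta D'[K^*:K'])^{1/2}\big)$.*

*Proof.* An involution of type $\delta$ is represented by some $\gamma\in\mathrm{End}(y)$ with $\gamma^2=-\ell^\delta d$ and $d\mid D'$. Fix $d$. Eichler's formula [Vo, Theorem 30.4.7] counts embeddings by a class number times local factors, and here each local factor is at most $2$. So there are $O(\mu^\varepsilon(\ell^\delta d)^{1/2})$ pairs $(y,\gamma)$.

Fix such a pair, and identify the sheets over $y$ with $K^*/K'$. Let $S_0$ be the closure of $\Gamma_0(D)$ in $\mathrm{SL}_2(\mathbb A_f^{(\ell)})$. By (2.1), it has at most $2^{\omega(D)}$ orbits on $K^*/K'$. An orbit containing a fixed sheet has the form $S_0/S_1$, with $\gamma$ acting by conjugation. The stabiliser $S_1$ has level dividing $n^2$.

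Embed $S_0$ in the determinant one group of an Eichler order of level $d$. The index is $\prod_{q\mid D'/d}(q+1)$. By Lemma 5.1, the orbit contains
$$O\big(\mu^\varepsilon([K^*:K']D'/d)^{1/2}\big)$$
fixed sheets. Multiply the two bounds and sum over $d$. ∎

## 6. Bounds within a packet

**Proposition 6.1.** *For every non-empty packet there is a $\delta\in\{0,1\}$ such that its sheet is special of type $\delta$, and such that the number of values of $\mathrm{red}$ on the packet is*
$$O\Big(i_\ell^{\,\varepsilon}\,\big(\gcd(D,\ell)\,i_\ell/\ell^{\delta}\big)^{1/2}\Big).$$

Call $\ell$ *small* if $\ell<120$, and *large* otherwise. Let $\mathcal O\subset M_2(\mathbb Q_\ell)$ be the hereditary order of the chosen vertex or edge, and let $\mathfrak P$ be its radical. Let $U^j\subset K_\ell^*$ be the image of $1+\mathfrak P^j$. Put $\mathrm{gr}^j=U^j/U^{j+1}$, and let $\mathrm{gr}^jH$ be the image of $H\cap U^j$ in it.

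A non-trivial coset $kH$ with $k\in U^1$ has a representative in some $U^j$ whose leading term lies outside $\mathrm{gr}^jH$. To find it, take $j$ maximal. We call such a representative *reduced*.

### 6.1. Covering a packet by discs

Let $z_0\in\mathcal P$ have coordinate $u_0$. Put $\beta_0=v(u_0)$ if $\ell\mid D$, and $\beta_0=0$ otherwise. Then $f_\sigma$ is a semilinear automorphism of the open disc $v(u-u_0)>\beta_0$ fixing $z_0$. Its linear coefficient $c_\sigma$ is a unit. For every other point $u_0+\Delta$ of $\mathcal P$ in this disc, the power series expansion gives
$$v\big(c_\sigma\,\sigma(\Delta)/\Delta-1\big)\ge v(\Delta)-\beta_0.\tag{6.1}$$

**Lemma 6.2.**

1. *If $\ell$ is small and $s\ge2$, then $\mathcal P$ is covered by $O(\ell^{(1+\varepsilon)s})$ discs of depth $s$.*
2. *If $\ell$ is large and $s\ge1$, then the points of $\mathcal P$ in a disc of depth $s$ lie in at most $\ell$ discs of depth $s+1$.*

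*Proof.* For distinct points $u_0,u_1,u_2$ of $\mathcal P$ in a disc of depth $s$, put $\xi=(u_2-u_0)/(u_1-u_0)\in L$. By (6.1), we have $v(\sigma\xi/\xi-1)\ge s-\beta_0$ for all $\sigma$.

(1) Choose $u_0,u_1$ at maximal distance, so that $\xi$ is integral. Averaging over $\mathrm{Gal}(L/\mathbb Q_\ell)$ shows that $\xi$ is congruent to an element of $\mathbb Q_\ell$ modulo $\ell^{s-O(1)}$. So for $s\le s'\le2s$, the points lie in $O(\ell^{s'-s})$ discs of depth $s'$. Start with $O(1)$ discs of depth $2$, and apply this $O(\log s)$ times.

(2) Now $L$ is tamely ramified. The congruences imply that $v(\xi)\in\mathbb Z$, and that $\xi$ reduces into $\mathbb F_\ell$ if it is integral. With $u_0,u_1$ at maximal distance, this reduction divides the points into at most $\ell$ classes. Take two points of one class and a third point of another. Integrality of $v(\xi)$ for this triple shows that the first two lie in a disc of depth $s+1$. ∎

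### 6.2. Small primes

By Lemma 4.3(3), it suffices to prove the bound $O(i_\ell^{1/2+\varepsilon})$. In this subsection we filter by the images $U_j$ of $1+\ell^j\mathcal O$ instead. Put $\mathfrak g=\mathcal O/\mathbb Z_\ell$. Then $U_j/U_{j+c}\cong\mathfrak g/\ell^c\mathfrak g$ for $c\le j$.

We first find an elliptic element in $H$. The point $(E,C)$ is defined over the compositum of the quadratic extensions of $\mathbb Q_\ell$. So there is a finite extension $L_0$, depending only on $\ell$, over which it has a model with good supersingular reduction.

By Serre [Se68, IV, A.2.2], the image of the inertia group of $L_0$ on $T_\ell E$ has Lie algebra $\mathfrak{gl}_2$ or a non-split Cartan subalgebra. It therefore contains some $t\equiv1\pmod{\ell^3}$ with non-square discriminant. The Weierstrass equations over $L_0$ with good supersingular reduction form a compact set, on which each Galois module $E[\ell^j]$ is locally constant. So we may take the valuation of the discriminant to be $O(1)$. Thus $t$ lies in a fixed compact set of regular elliptic elements of $1+\ell^2\mathcal O$. Its class is a value of $\kappa$ and lies in $H$.

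Let $\xi\in\mathfrak g$ be a primitive vector proportional to the class of $t$. The operator $\mathrm{Ad}\,t$ is irreducible on $(\mathfrak g/\mathbb Z_\ell\xi)\otimes\mathbb Q_\ell$. By compactness there is a constant $c$ with the following property. If $\zeta\in\mathfrak g$ is independent of $\xi$ modulo $\ell$, then
$$\xi,\qquad(\mathrm{Ad}\,t-1)\zeta,\qquad\mathrm{Ad}\,t\,(\mathrm{Ad}\,t-1)\zeta$$
span a lattice containing $\ell^{c-1}\mathfrak g$. We also take $c$ so large that $t\notin U_c$.

*Claim. If $j\ge c$, if $k\in U_j$ has leading term independent of $\xi$, and if $k^{-1}tk\in H$, then $U_{j+c}\subseteq H$.*

Let $\zeta$ be the class of $k$ in $U_j/U_{j+c}$. The image of $H\cap U_j$ in this quotient contains the three vectors above. They come from a power of $t$, from $k^{-1}tkt^{-1}$, and from its conjugate by $t$. So $H$ fills $U_{j+c-1}/U_{j+c}$. Taking $\ell$-th powers, it fills all later quotients. This proves the claim.

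Let $m\ge1$ be minimal with $U_m\subseteq H$. Applied to $k\in H$, the claim shows that $H$ fills only a line of $U_j/U_{j+1}$ for $c\le j<m-c$. Hence $i_\ell\gg\ell^{2m}$.

Applied to reduced representatives, the claim shows that there are $O(1)$ fixed cosets in $U_cH$. As $U_c$ has bounded index, and any fixed coset can be moved to the trivial one, there are $O(1)$ fixed cosets altogether.

By Lemma 2.5(1), the cover $\mathcal M_H$ splits over discs of depth $m+4$. Lemmata 6.2(1), 4.4 and 2.3 now give $O(\ell^{(1+\varepsilon)m})=O(i_\ell^{1/2+\varepsilon})$ values.

### 6.3. Large primes not dividing $D$

For a Frobenius element $\sigma$, the element $r(\sigma)$ has type $1$. So we take $\delta=1$.

Let $\bar H$ be the image of $H$ in $\mathrm{PGL}_2(\mathbb F_\ell)$. It is normalised by $K_\ell$, which fixes no line since $\ell\nmid D$. If $\bar H$ had an element of order $\ell$, it would therefore contain $\mathrm{PSL}_2(\mathbb F_\ell)$. By [Se68, IV, §3.4], $H$ would then contain the image of $\mathrm{SL}_2(\mathbb Z_\ell)$, contrary to $\ell\mid n$. So $\bar H$ has order prime to $\ell$.

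We use the Newton polygon of $[\ell]$, as in [Se72, §1.10]. If $v(u)<1$, then $v(u)\le23/24$, and $E[\ell]$ has points of valuation $v(u)/(\ell^2-\ell)$. Wild inertia would then give an element of order $\ell$ in $\bar H$. Hence $v(u)\ge1$ on $\mathcal P$.

It follows that $I_0$ acts on $E[\ell]$ through the $e$-th power of a fundamental character of level two. So $\kappa(I_0)$ contains an element $t$ whose reduction has order at least $(\ell+1)/24>5$ in a non-split torus $T$. A Frobenius element inverts this reduction. By Dickson's classification, $\bar H$ lies in the normaliser $N(T)$. In particular, it has index $\gg\ell^2$.

*The index.* Let $m\ge1$ be minimal with $U^m\subseteq H$. Write $\mathrm{gr}^j=\mathfrak{sl}_2(\mathbb F_\ell)=\mathfrak t\oplus\mathfrak t^\perp$, where $\mathfrak t$ is the Lie algebra of $T$. The two summands are irreducible and non-isomorphic under $t$. The subspaces $\mathrm{gr}^jH$ are $t$-stable and increase with $j$. So if $m\ge2$, one of two cases occurs.

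- If $\mathrm{gr}^{m-1}H\subseteq\mathfrak t$, then $[U^1:H\cap U^1]\ge\ell^{2m-2}$.
- If $\mathrm{gr}^{m-1}H=\mathfrak t^\perp$, then $\mathrm{gr}^jH=0$ for $2j\le m-1$, because $[\mathfrak t^\perp,\mathfrak t^\perp]=\mathfrak t$. So the index is at least $\ell^{m-1+2\lfloor(m-1)/2\rfloor}\ge\ell^{2m-3}$.

For all $m\geq 1$ we obtain $i_\ell\gg\ell^{2m-1}$.

*The fixed cosets.* A fixed coset reduces into $N(T)/\bar H$, which has at most $48$ elements. If two fixed cosets had the same reduction, we could move one of them to the trivial coset. A reduced representative of the other would give a non-zero Galois-invariant vector in some $\mathrm{gr}^j/\mathrm{gr}^jH$.

This is impossible. The reductions of $t$ and Frobenius generate a dihedral group of order prime to $\ell$, and it has no invariants on $\mathfrak{sl}_2(\mathbb F_\ell)$. So there are at most $48$ fixed cosets.

By Lemma 6.2(2), the set $\mathcal P$ is covered by $\ell^{m-1}$ discs of depth $m$. The cover $\mathcal M_H$ splits over each of them by Lemma 2.5(2). Lemmata 4.4 and 2.3 give $O(\ell^{m-1})=O((i_\ell/\ell)^{1/2})$ values.

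### 6.4. Large primes dividing $D$

Here $K_\ell^*/U^1$ is dihedral of order $2(\ell-1)$. Again let $m\ge1$ be minimal with $U^m\subseteq H$. By Lemma 4.3(1), the number $\beta=v(u)\in(0,1)$ takes $O(1)$ values on $\mathcal P$.

**The case $m=1$.** Over the circle $v(u)=\beta$, the non-zero points of $\ker\phi$ are given by an equation $x^{\ell-1}=u\cdot\text{unit}$. So they form a circle. Over this second circle, $\ker\phi$ and its dual $\ker\phi'$ are constant, so $\mathcal M_H$ splits.

The deck group $\mathbb F_\ell^\times$ permutes the sections through the squares in the rotation subgroup of $K_\ell^*/U^1$. It therefore has at most four orbits. Lemma 2.3 gives $O(1)$ values, which suffices by Lemma 4.3(3).

**The case $m\ge2$.** We proceed in four steps.

*Step 1: wild inertia and the index.* The points of $E[\ell]\setminus\ker\phi$ map to non-zero points of $\ker\phi'$. By the Newton polygon of $\phi$, their valuation is $(1-\beta)/(\ell^2-\ell)$. So wild inertia acts non-trivially on $E[\ell]$, and likewise on $E'[\ell]$.

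A group is not the union of two proper subgroups, so one element acts non-trivially on both. Its image in $H$ is $t=1+\Pi$, where $\Pi$ generates $\mathfrak P$.

Put $\iota=\mathrm{diag}(1,-1)$. The space $\mathrm{gr}^j$ has basis $\Pi^j,\Pi^j\iota$ for odd $j$, and basis $\Pi^j\iota$ for even $j$. The powers $t^{\ell^i}$ show that $\Pi^j\in\mathrm{gr}^jH$ for all odd $j$. Taking the commutator with $t$ sends $\Pi^j\iota$ to $\pm2\Pi^{j+1}\iota$. Repeating this operation gives:

$(*)$ *If the leading term of $k\in U^j$ involves $\Pi^j\iota$, and $k^{-1}tk\in H$, then $U^{j+1}\subseteq H$.*

In particular, $\mathrm{gr}^jH$ has codimension one for $1\le j<m$. The line $\mathrm{gr}^1H=\mathbb F_\ell\Pi$ has a stabiliser of order at most $4$ in $K_\ell^*/U^1$. Hence $i_\ell\gg\ell^m$.

*Step 2: tame inertia.* Let $\sigma\in I$ satisfy $\ell\nmid d_\sigma$. Then $\psi_\sigma\circ\sigma$ acts on $\ker\phi$ and $\ker\phi'$ by scalars $\chi$ and $\chi'$. Let $\zeta,\zeta'$ be the derivatives of $\psi_\sigma$ and of the induced isogeny ${}^\sigma E'\to E'$. They satisfy $u\zeta=\zeta'\sigma(u)$. If $x,x'$ are the coordinates of non-zero points of the two kernels, we obtain
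$$\chi/\chi'\equiv\frac{\sigma(ux/x')}{ux/x'}.\tag{6.2}$$

Suppose $\beta\ne\frac12$. Since $v(x/x')=(2\beta-1)/(\ell-1)$, this character has order at least $(\ell-1)/24>2$ on $I_0$. Then $\kappa(I_0)$ does not preserve $\mathbb F_\ell\Pi$, which is a contradiction. So $\beta=\frac12$.

Let $\sigma_0\in I$ generate tame inertia, and let $\delta$ be the type of $r(\sigma_0)$.

- If $\delta=0$, then $r(I)$ has even order and consists of elements of type $0$. By (6.2), $\kappa(\sigma_0)\equiv\iota$ modulo $U^1$ at $\ell$. So it acts by $-1$ on $\mathrm{gr}^j$ for odd $j$.
- If $\delta=1$, then $r(\sigma_0)$ is an involution and $e=2$. The element $\kappa(\sigma_0)$ reverses the edge. So it acts by $-1$ on $\mathrm{gr}^j$ for even $j$.

In both cases the sheet is special of type $\delta$. Choose $m'\in\{m-1,m\}$ with $m'\equiv\delta\pmod2$, and put $s=(m'+1)/2$.

*Step 3: $\mathcal P$ is covered by $O(\ell^{(m'-\delta)/2})$ discs of depth $s$.* The map $f_\sigma$ sends $u$ to a unit of the deformation ring times $\sigma(u)$ or $\ell/\sigma(u)$. So it acts on the residue class $w$ of $u/\sqrt\ell$ by $w\mapsto cw^{\pm\ell^{\deg\sigma}}$, for some constant $c$.

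If $\delta=1$, then $\sigma_0$ fixes at most two classes. Since $e=2$, the points of $\mathcal P$ in each class lie in a disc of depth $1$.

If $\delta=0$, a Frobenius element fixes at most $\ell+1$ classes. In (6.1) we have $c_{\sigma_0}\equiv u_0/\sigma_0(u_0)\equiv-1$. So $v(\Delta)\in\frac12+\mathbb Z$, and the points of $\mathcal P$ in each class lie in a disc of depth $\frac32$.

In both cases Lemma 6.2(2) gives the stated number of discs.

*Step 4: the sections.* Put $H'=HU^{m'}$. We claim that there are at most four fixed cosets for $H'$. If $m'=1$, then $\delta=1$. The claim holds because the reflection $\kappa(\sigma_0)$ has a centraliser of order $4$ in $K_\ell^*/U^1$.

If $m'\ge2$, a fixed coset must preserve the line $\mathbb F_\ell\Pi$. This leaves at most four classes modulo $U^1$. If one class contained two fixed cosets, we could move one to the trivial coset and take a reduced representative $k\in U^j$ of the other. By $(*)$ applied to $H'$, we have $j=m'-1$. But $\sigma_0$ acts by $-1$ on $\mathrm{gr}^{m'-1}$, so $kH'$ is not fixed. This proves the claim.

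Since $s>m'/2$, Lemma 2.5(3) splits $\mathcal M_{H'}$ over each disc $\mathcal D$ of Step 3. By Lemma 4.4, at most four sections lie below points of the packet.

Above each of these sections, $\mathcal M_H$ is a cover of $\mathcal D$ of degree $\ell^{m-m'}$. Since $s\ge m/2$, it splits over every open residue disc of $\mathcal D$. So it consists of at most $\ell^{m-m'}$ points above the Gauss point, together with open discs attached to them. By Lemma 2.3, the number of values on the packet is
$$O\big(\ell^{(m'-\delta)/2+m-m'}\big)=O\big(\ell^{(m+1-\delta)/2}\big)=O\big((\ell^{1-\delta}i_\ell)^{1/2}\big).$$
This completes the proof of Proposition 6.1. ∎

## 7. The existence of $p$-adic heights supported at $p$

### 7.1. Arbitrary modular curves

*Proof of Theorem 1.7.* Let $\ell\mid n$. Each sheet carries $O(1)$ packets. By Propositions 5.2 and 6.1, the number of values of $\mathrm{red}$ on supersingular $\mathbb Q_\ell$-points is
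$$\ll\mu^\varepsilon\sum_{\delta=0,1}\big(\ell^\delta D'[K^*:K']\big)^{1/2}\big(\gcd(D,\ell)\,i_\ell/\ell^\delta\big)^{1/2}\ll\mu^{1/2+\varepsilon}.$$
Proposition 3.1 gives the same bound for the other points, and gives $R_\ell=1$ for $\ell\nmid n$. By Lemma 2.1, only $O(\log\mu)$ primes divide $n$, and $\mu\ll g^{1+\varepsilon}$. ∎

*Proof of Theorems 1.2 and 1.3.* Theorem 1.3 follows from (1.1), Theorem 1.7 and Lemma 2.1. It implies the first part of Theorem 1.2.

Let $\tilde K\subseteq\mathrm{GL}_2(\hat{\mathbb Z})$ be open with surjective determinant, and let $K$ be its projective image. Suppose that $X_K$ has bounded genus. By Lemma 2.1, $\tilde K\hat{\mathbb Z}^\times$ then contains a fixed open subgroup of $\mathrm{SL}_2(\hat{\mathbb Z})$. So $\tilde K$ contains its closed commutator subgroup, which is again open in $\mathrm{SL}_2(\hat{\mathbb Z})$. Hence $X_{\tilde K}$ has bounded genus too. After enlarging $g_0$, we can therefore apply Lemma 2.4 to $X_{\tilde K}\to X_K$. ∎

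### 7.2. Star quotients

Let $X=X_0(N)^*$ and $\ell^k\parallel N$. The second part of the next lemma is in the spirit of Momose [Mo].

**Lemma 7.1.**

1. *The map $\mathrm{red}$ takes at most $\lfloor k/2\rfloor+1$ values on the non-supersingular points of $X(\mathbb Q_\ell)$.*
2. *If $X(\mathbb Q_\ell)$ has a supersingular point, then $\nu(\ell^k):=\sum_{a=0}^k\varphi(\ell^{\min(a,k-a)})$ is at most $12$ for $\ell\ge5$, and at most $24$ for $\ell\le3$.*

*Proof.* (1) By the proof of Proposition 3.1, each value is also taken at a point above the Gauss point of the $j$-line. The special fibre of $X_0(N)$ has $k+1$ components, and $w_{\ell^k}$ reverses their order. So these points of $X^{\rm an}$ form $\lfloor k/2\rfloor+1$ Galois orbits. Each orbit gives at most one Galois-invariant value.

(2) By Lemma 4.3(2), a subgroup of $I$ of index at most $2e$ fixes the path of length $k$ pointwise. We obtain a cyclic $\ell^k$-isogeny with good supersingular reduction over a field of ramification index at most $2e$.

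The deformation ring of such an isogeny is regular. Its special fibre has $k+1$ branches, with multiplicities $\varphi(\ell^{\min(a,k-a)})$ [KM, Theorems 5.1.1 and 13.4.7]. So $\ell$ is a product of $\nu(\ell^k)$ non-units in this ring, and $\nu(\ell^k)\le2e$.

For $\ell\ge5$, the group $r(I)$ is cyclic, so $e\le6$. In any case it has a normal Sylow $\ell$-subgroup, so for $\ell\le 3$ it is not $S_4$ and $e\le12$. ∎

*Proof of Theorem 1.4(1).* There are degeneracy maps $X_0(Nq^2)^*\to X_0(N)^*$ preserving the cusp $\infty$ [HKL]. If $M>714$, we apply Lemma 2.4 and the main theorem of [ADK].

Suppose instead that $Q\nmid55440=2^4\cdot3^2\cdot5\cdot7\cdot11$. Then $N$ is divisible by one of the prime powers
$$\ell^{k_0}=2^{10},\ 3^6,\ 5^4,\ 7^4,\ 11^4,\quad\text{or}\quad\ell^2\ \text{ with }\ell\ge13.$$
By Lemma 2.4 we may assume $N=\ell^kN'$, where $k\in\{k_0,k_0+1\}$ and $N'$ is squarefree and prime to $\ell$. We have $\nu(\ell^{k})\geq\ell^{k_0/2}+\ell^{k_0/2-1}$. So Lemma 7.1 excludes supersingular points and gives $R_\ell-1\le k_0/2$.

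The genus formula gives $g(X_0(\ell^{k_0})^*)\ge k_0/2+2$. Indeed, the genus is $49$ for $2^{10}$ and $28$ for $3^6$. It is at least $22$ for the fourth powers, and at least $3$ for $\ell^2$ with $\ell\ge13$.

The map $f\mapsto\sum_{d\mid N/\ell^{k_0}}d\,f(dz)$ embeds the differentials of $X_0(\ell^{k_0})^*$ in those of $X$. So the part $A'$ of $J$ belonging to newforms of $\ell$-power level has dimension, and hence Picard number, at least $k_0/2+2$. It follows that some $Z\ne0$ with image in $A'$ has trace zero and $h_\ell=0$.

Let $q\mid N'$. The graph $\mathcal G_q$ has one vertex [ADK, Theorem 3.5]. Since $A'$ has good reduction at $q$, the class $Z$ acts as zero on $H_1(\mathcal G_q,\mathbb Q)$. The measure in Theorem 2.2 is thus supported at one point and has mass zero. Hence $h_q=0$. ∎

*Proof of Theorem 1.4(2).* By Lemma 7.1(1), the non-supersingular points contribute $O(\log N)$ to $\sum_{\ell\mid N}R_\ell$.

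If there are supersingular points at $\ell$, then either $k=1$ or $\ell^k=O(1)$. In both cases a packet gives $O(1)$ values. For $k=1$ we have $X=X'$, and $\mathcal P$ lies on $O(1)$ circles. For bounded $\ell^k$ we use Proposition 6.1.

It remains to count special sheets, which we do as in [ADK, §6]. Put $N'=N/\ell^k$. Sheets map with bounded fibres to $W_{N'}$-orbits of supersingular points of $X_0(N')$. Each orbit has $\gg2^{\omega(N)}$ points.

If the sheet is special, the endomorphism ring of each of these points contains a generator $\gamma$ of the Atkin–Lehner ideal of some norm $d\parallel\ell N'$, with $\gamma^2=-d$. The optimally embedded order has discriminant $-d$ or $-4d$. The local numbers of classes of such $\gamma$ are $1$ at primes dividing $d$, at most $2$ at the other odd primes dividing $N$, and $O(1)$ at $2$ [Hi, §2].

Class numbers satisfy $h(\Delta)\ll\sqrt{|\Delta|}\log|\Delta|$. So Eichler's formula bounds the number of special sheets by a constant times
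$$2^{-\omega(N)}\sum_{d\parallel\ell N'}2^{\omega(\ell N'/d)}\sqrt d\,\log N\ \le\ \sqrt N\log N\prod_{q\mid N}\Big(\frac12+\frac1{\sqrt q}\Big).$$
The product decays exponentially in $\omega(N)$. The sum over $\ell\mid N$ is therefore $O(\sqrt N\log N)$, and (1.1) finishes the proof. ∎

## 8. Quadratic Chabauty without a rank hypothesis

Let $N$ be squarefree and $X=X_0(N)^*$. The $W_N$-invariant cusp forms of weight two have an orthogonal basis consisting of the forms
$$F=\sum_{d\mid N/M}d\,f(dz).$$
Here $f$ runs through the newforms of levels $M\mid N$ whose Atkin–Lehner signs are all $+1$. We have $L(f,1)=0$ and $L'(F,1)=2^{\omega(N/M)}L'(f,1)$. The condition $L'(f,1)\ne0$ is Galois-invariant [GZ, V.1.3], and it defines $A$.

**Lemma 8.1.** *For large $N$ we have $\dim A\gg N^{1-\varepsilon}$.*

*Proof.* Put $\omega_F=2^{\omega(N)}/(4\pi\|F\|^2)$, with the Petersson norm on $\Gamma_0(N)$. Le Fourn's restricted Petersson formula [LF, §5] reads
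$$\sum_F\omega_F\frac{a_m(F)a_n(F)}{\sqrt{mn}}=\delta_{mn}-2\pi\sum_{d\mid N}\ \sum_{\substack{(N/d)\mid c\\(c,d)=1}}\frac{S(m,n\bar d;c)}{c\sqrt d}J_1\Big(\frac{4\pi\sqrt{mn}}{c\sqrt d}\Big).$$
Weil's bound and $|J_1(x)|\le x$ give
$$\sum_F\omega_F\frac{a_m(F)a_n(F)}{mn}=\frac{\delta_{mn}}n+O\big(\gcd(m,n)^{1/2}N^{-1+\varepsilon}\big).$$

By the functional equation,
$$L'(F,1)=2\sum_{n\ge1}\frac{a_n(F)}nE_1\Big(\frac{2\pi n}{\sqrt N}\Big),\qquad E_1(x)=\int_x^\infty e^{-t}\frac{dt}t.$$
Since $E_1$ is decreasing and integrable, $\sum_nE_1(2\pi nk/\sqrt N)\ll\sqrt N/k$. It follows that
$$\sum_F\omega_FL'(F,1)=2E_1(2\pi/\sqrt N)+O(N^{-1/2+\varepsilon})\ge1,\qquad\sum_F\omega_FL'(F,1)^2\ll N^\varepsilon.$$
By Cauchy–Schwarz, the forms with $L'(F,1)\ne0$ have total weight $\gg N^{-\varepsilon}$.

Finally,
$$\|F\|^2=\|f\|^2\prod_{q\mid N/M}2\Big(1+\frac{a_q(f)}{q+1}\Big).$$
Here $|a_q(f)|\le2\sqrt q$, and $\|f\|^2\gg N^{1-\varepsilon}$ by Hoffstein and Lockhart [HL]. So $\omega_F\ll N^{-1+\varepsilon}$, and the lemma follows. ∎

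*Proof of Theorem 1.6.* The first assertion follows from Lemma 8.1 and Theorem 1.3. Let $e_A$ be the idempotent of $A$ in the rational Hecke algebra $\mathbb T$, which equals $\mathrm{NS}(J)\otimes\mathbb Q$ [ADK, Lemma 4.11].

We first show that $D_Z(b,z)\in A(\mathbb Q)\otimes\mathbb Q$ for $z\in X(\mathbb Q)$. The operators $T_q$ with $q\nmid N$ prime span $\mathbb T$, by Chebotarev's theorem and independence of characters. Writing $Z$ in terms of them shows that $D_Z(b,b)$ is a rational divisor supported on CM points and the cusp.

We use the following consequence of the Gross–Zagier formula [YZZ, Theorem 1.2]. If $L(f,s)$ and its conjugates vanish to order at least two at $s=1$, then the trace of any CM point to its imaginary quadratic field has torsion image in $A_f$. Hence $(1-e_A)D_Z(b,b)=0$. The assertion follows from $D_Z(b,z)=D_Z(b,b)-Z(z-b)$.

Choose a $\mathbb T$-stable splitting of the Hodge filtration. Then $\mathbb T$ is self-adjoint for the global height pairing [BD21, §4.1]. For $z\in X(\mathbb Q)$ we obtain
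$$h_p(z)=h(z)=h\big(e_A(z-b),\,e_AD_Z(b,z)\big).$$

By Gross–Zagier and Kolyvagin–Logachev, each simple factor of $A$ has rank equal to its dimension. For such products of $\mathrm{GL}_2$-type, $\log\colon A(\mathbb Q)\otimes\mathbb Q_p\to\mathrm{Lie}\,A_{\mathbb Q_p}$ is an isomorphism; see [DLF] and [ADK, Remark 8.1]. So the pairing $h(e_A\,\cdot\,,e_A\,\cdot\,)$ equals $B(\log\cdot\,,\log\cdot)$ for a bilinear form $B$. This proves the inclusion.

Finiteness is the local part of the proof of [BD18, Theorem 1.2]. The function $h_p-B(\log(z-b),\log D_Z(b,z))$ is the pullback of a non-zero algebraic function under the unipotent Albanese map attached to $Z$. Every residue disc has Zariski dense image under this map [Ki, Theorem 1]. So the function has finitely many zeros. ∎

## 9. Examples

*Proof of Proposition 1.5.* Put $N=2q$. We use the criterion of [ADK, Lemma 4.6 and §4.1]. The loops of $\mathcal G_\ell$ are the $W_N$-orbits of supersingular points $x$ of $X_0(N)$ that are fixed by no $w_d$ with $\ell\mid d$. The length of such a loop is $\#W_x\cdot\frac12\#\mathrm{Aut}(x)$, where $W_x$ is the stabiliser. A height is supported at $p$ exactly when the diagonal entry of $Z$ vanishes at every loop of even length.

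*The loops at $q$.* An even loop requires an endomorphism $\sqrt{-2}$ or $\sqrt{-1}$. The first is impossible, as $q$ splits in $\mathbb Q(\sqrt{-2})$. The second occurs for exactly one point, which is therefore fixed by $w_q$. So there are no even loops.

*The loops at $2$.* No point has an automorphism of order $4$, as $q\equiv3\pmod4$. So even loops come from pairs of $w_q$-fixed points. There are $h(-q)$ such points [ADK, §5.2], and $h(-q)$ is odd. Hence there are at most $(h(-q)-1)/2$ conditions.

*Independence.* Put $F=\mathbb Q(\sqrt{-q})$. Then $B_{2,\infty}=F\oplus Fj$, where $j^2=-2$ and $ja=\bar aj$. Since the class number is odd, each ideal class contains a fractional ideal $\mathfrak c$ of norm one. The lattice $\mathcal O_F\oplus\mathfrak cj$ is an order of reduced discriminant $2q$. So it is the endomorphism ring of a supersingular point $x$, which is fixed by $w_q$.

Its two-sided ideal of norm $2$ is $2\mathcal O_F\oplus\mathfrak cj$. This ideal is principal only if $\mathfrak c$ is. So each non-principal $\mathfrak c$ gives an even loop, represented by the cycle $x-w_2x$.

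Let $\theta_{\mathfrak c}$ be the theta series of $\mathfrak c$, and let $\theta_1$ be that of $\mathcal O_F$. For $n$ prime to $2q$, the diagonal entry of $T_n$ at this loop is, up to a non-zero constant, the $n$-th coefficient of
$$\Theta_{\mathfrak c}(z)=\theta_1(z)\theta_{\mathfrak c}(2z)-\theta_1(2z)\theta_{\mathfrak c}(z).$$
Indeed, the two terms are the theta series of the order and of its ideal of norm $2$. The operator $U_2$ exchanges them, so $a_{2n}(\Theta_{\mathfrak c})=-a_n(\Theta_{\mathfrak c})$.

Suppose that $\Theta=\sum\lambda_{\mathfrak c}\Theta_{\mathfrak c}$ gives the zero condition, where $\mathfrak c$ runs through the non-principal classes up to inversion. Then $a_n(\Theta)=0$ whenever $q\nmid n$. So $\Theta(z)=f(qz)$ for some $f\in M_2(\Gamma_0(2))$ [Mi, Theorem 4.6.4]. This space is spanned by a form with non-zero constant term, so $\Theta=0$.

It follows that the power series $(\sum\lambda_{\mathfrak c}\theta_{\mathfrak c})/\theta_1$ is invariant under $z\mapsto2z$, and hence constant. The theta series of the ideal classes up to inversion are linearly independent, since each represents a prime that the others do not. Thus all $\lambda_{\mathfrak c}$ vanish, and we have $(h(-q)-1)/2$ independent conditions.

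*The trace.* Since $q>71$, the curve $X_0(q)^+$ has positive genus. The idempotent of the forms of level $q$ has non-zero trace, and it acts as zero on $H_1(\mathcal G_2,\mathbb Q)$. So the trace condition is independent of the others. As $\rho=g$, the proposition follows. ∎

## References

- [ADK] N. Adžaga, M. Derickx, T. Keller, *Semi-stable models, local heights and quadratic Chabauty for $X_0(N)^*$*, arXiv:2609.40207.
- [BD18] J. Balakrishnan, N. Dogra, *Quadratic Chabauty and rational points I*, Duke Math. J. 167 (2018).
- [BD21] J. Balakrishnan, N. Dogra, *Quadratic Chabauty and rational points II*, Int. Math. Res. Not. (2021).
- [BDMTV] J. Balakrishnan, N. Dogra, J. S. Müller, J. Tuitman, J. Vonk, *Quadratic Chabauty for modular curves: algorithms and examples*, Compos. Math. 159 (2023).
- [BeD] L. A. Betts, N. Dogra, *The local theory of unipotent Kummer maps and refined Selmer schemes*, arXiv:1909.05734.
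- [BMV] J. Balakrishnan, J. S. Müller, J. Vonk, *Local heights on non-split Cartan modular curves*, arXiv:2612.35425.
- [BW] L. Beneish, B. Wen, *Atkin–Lehner quotients of modular curves at primes of bad reduction*, arXiv:2609.39725.
- [DLF] N. Dogra, S. Le Fourn, *Quadratic Chabauty for modular curves and modular forms of rank one*, Math. Ann. 380 (2021).
- [DR] P. Deligne, M. Rapoport, *Les schémas de modules de courbes elliptiques*, Lecture Notes in Math. 349 (1973).
- [EP] B. Edixhoven, P. Parent, *Semistable reduction of modular curves associated with maximal subgroups in prime level*, Doc. Math. 26 (2021).
- [FL] T. Finis, E. Lapid, *An approximation principle for congruence subgroups II*, Math. Z. 289 (2018).
- [GZ] B. Gross, D. Zagier, *Heegner points and derivatives of $L$-series*, Invent. Math. 84 (1986).
- [Hi] H. Hijikata, *Explicit formula of the traces of Hecke operators for $\Gamma_0(N)$*, J. Math. Soc. Japan 26 (1974).
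- [HKL] S. Hashimoto, T. Keller, S. Le Fourn, *Rational points on $X_0(N)^*$ when $N$ is non-squarefree*, arXiv:2505.00680.
- [HL] J. Hoffstein, P. Lockhart, *Coefficients of Maass forms and the Siegel zero*, Ann. of Math. 140 (1994).
- [Ki] M. Kim, *The unipotent Albanese map and Selmer varieties for curves*, Publ. RIMS 45 (2009).
- [KM] N. Katz, B. Mazur, *Arithmetic moduli of elliptic curves*, Princeton University Press, 1985.
- [KoM] E. Kowalski, P. Michel, *A lower bound for the rank of $J_0(q)$*, Acta Arith. 94 (2000).
- [LF] S. Le Fourn, *Nonvanishing of central values of $L$-functions of newforms in $S_2(\Gamma_0(dp^2))$ twisted by quadratic characters*, arXiv:1506.08723.
- [Mi] T. Miyake, *Modular forms*, Springer, 1989.
- [Mo] F. Momose, *Rational points on the modular curves $X_{\rm split}(p)$*, Compos. Math. 52 (1984).
- [Se68] J.-P. Serre, *Abelian $\ell$-adic representations and elliptic curves*, Benjamin, 1968.
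- [Se72] J.-P. Serre, *Propriétés galoisiennes des points d'ordre fini des courbes elliptiques*, Invent. Math. 15 (1972).
- [St] W. W. Stothers, *Level and index in the modular group*, Proc. Roy. Soc. Edinburgh Sect. A 99 (1984).
- [Vo] J. Voight, *Quaternion algebras*, Springer, 2021.
- [We] J. Weinstein, *Semistable models for modular curves of arbitrary level*, Invent. Math. 205 (2016).
- [YZZ] X. Yuan, S.-W. Zhang, W. Zhang, *The Gross–Zagier formula on Shimura curves*, Princeton University Press, 2013.
- [Zo] P. Zograf, *A spectral proof of Rademacher's conjecture for congruence subgroups of the modular group*, J. Reine Angew. Math. 414 (1991).
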